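\documentclass[11pt]{article}
\usepackage{a4wide,microtype,enumitem}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\NP}{{\sf NP}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ket}[1]{\lvert #1\rangle}
\DeclareMathOperator{\cz}{cz}
\DeclareMathOperator{\val}{val}
\newcommand{\problemdef}[3]{\begin{center}\fbox{\parbox{.82\textwidth}{\textsc{#1}\\[1pt]
\begin{tabular}{r p{0.64\textwidth}}\textit{Instance:} & #2\\ \textit{Question:} & #3\end{tabular}}}\end{center}}

\begin{document}
\title{Computing Optimal Preparations of Graph States}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The graph state of a graph~$G$ is obtained by placing a qubit on every vertex and applying a controlled-$Z$ gate along every edge. Far fewer two-qubit gates often suffice, and many heuristics try to save them. We settle the complexity of the two optimization problems behind these heuristics. We prove that
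\begin{itemize}
\item it is \NP-complete to decide if a graph state can be prepared by a Clifford circuit with at most $k$ two-qubit gates, whether or not ancillas and measurements are allowed, and the minimum is \NP-hard to approximate within some constant factor;
\item it is \NP-complete to decide if a graph is locally equivalent to a graph with at most $k$ edges, and the minimum is \NP-hard to approximate within every constant factor.
\end{itemize}
The second result answers a question of Sharma, Goodenough, Borregaard, Rozp\k{e}dek and Helsen. Both reductions produce fundamental graphs of binary matroids. The first rests on a lower bound for the number of two-qubit gates, which is exact for a large family of matroids. In particular, we obtain explicit $n$-qubit graph states that need exactly $2n-2\log_2(n+1)$ two-qubit gates.
\end{abstract}

\section{Introduction}\label{s-intro}

Finding the cheapest way to build a given object from elementary operations is a basic problem in algorithm design. Its complexity depends on which operations are charged for and on how much of the object is prescribed. For example, it is \NP-hard to minimize the number of additions needed to compute given linear forms over~$\F_2$~\cite{BMP13}. The same was recently shown for the number of CNOT gates needed to implement a given invertible linear map~\cite{AAA26}. In both problems the behaviour of the circuit is prescribed on every input. In quantum error correction and in measurement-based computation, one is often only asked to produce a single \emph{state} from a fixed input. This leaves the circuit much more freedom, and it becomes harder to prove that a circuit is optimal.

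\subsection{Our Focus}

We consider the preparation of graph states. The \emph{graph state} $\ket{G}$ of a graph $G$ has one qubit for each vertex. It is obtained by putting each qubit in the state $\ket{+}=(\ket{0}+\ket{1})/\sqrt2$ and applying a controlled-$Z$ (CZ) gate to the ends of each edge. Every stabilizer state is a graph state up to single-qubit Clifford gates~\cite{VDD04}. As usual, we regard single-qubit operations as free. We study three measures of the cost of $\ket{G}$.

A \emph{local complementation} at a vertex $v$ switches the adjacency of every pair of neighbours of~$v$. Two graphs are \emph{locally equivalent} if a sequence of local complementations turns one into the other. This happens exactly when their graph states differ by single-qubit Clifford gates~\cite{VDD04}. We let $\mu(G)$ be the least number of edges of a graph locally equivalent to $G$.

Next, we let $\cz(G)$ be the least number of CZ gates in a circuit of CZ gates and single-qubit Clifford gates that turns $\ket{0}^{\otimes V(G)}$ into $\ket{G}$. A gate may act on any pair of qubits.

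Our last measure is as liberal as possible. A \emph{run} starts with any number of qubits in the state $\ket{0}$ and applies a sequence of operations. Each operation acts on one or two qubits. It is either a Clifford gate, or the measurement of a Pauli operator together with an outcome of non-zero probability. The \emph{cost} of a run is its number of two-qubit operations. A run \emph{prepares} a state $\psi$ if its final state is the tensor product of $\psi$ with a state of the remaining qubits. We let $\cz^*(G)$ be the least cost of a run that prepares $\ket{G}$. So ancillas, adaptive choices and postselection are all permitted, and
$$\cz^*(G)\le \cz(G)\le \mu(G)\le |E(G)|.$$

\subsection{Related Work}

Cabello, Danielsen, L\'opez-Tarrida and Portillo~\cite{CDLP11} computed $\mu(G)$ for graphs with up to $12$ vertices; see also~\cite{AMDS20}. Sharma, Goodenough, Borregaard, Rozp\k{e}dek and Helsen~\cite{SGBRH26} gave an integer program for $\mu(G)$. They proved that a weighted variant is \NP-complete by a reduction from vertex-minor testing~\cite{DHW22}. Their proof needs negative weights, and they left open the case of uniform or even non-negative weights. A recent search heuristic is given in~\cite{HKNU26}. If only edge pivots are allowed, then edge minimization includes the \NP-hard problem of finding a shortest fundamental cycle basis~\cite{DPK82}.

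Kumabe, Mori and Yoshimura~\cite{KMY24} studied the least number of two-qubit Clifford operations needed to prepare $\ket{G}$, under the name \emph{CZ-complexity}. For a connected $n$-vertex graph of rank-width $k$, they proved an upper bound of $O(kn)$ and a lower bound of $n+k-2$. As $k\le\lceil n/3\rceil$, this lower bound never exceeds $4n/3$. Davies and Jena~\cite{DJ25} gave upper bounds in terms of forbidden vertex-minors, and Doherty et al.~\cite{Do26} developed heuristics for large states.

Hardness results for circuit synthesis have appeared only recently. Besides the result on CNOT circuits~\cite{AAA26}, Keller and Kueng~\cite{KK26} proved that minimizing the depth of a Clifford circuit over a fixed gate set is \NP-hard, and J{\o}rgensen~\cite{Jo26} proved that Clifford synthesis is \NP-complete. To our knowledge, these results concern a prescribed operator, and no hardness result was known for $\cz$ or $\cz^*$.

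Our starting point is the proof of Dabrowski, Dross, Jeong, Kant\'e, Kwon, Oum and Paulusma~\cite{DDJKKOP23} that pivot-minor testing is \NP-complete. They pass to the fundamental graph of a binary matroid, in which a circuit of the matroid appears as a star. A hard question on the lengths of circuits then becomes a question on graphs. Finally, they use a rank count to exclude the one unintended way in which a star can arise.

\subsection{Our Results}

We address the following question:\\[0.5em]
{\em Can an optimal preparation of a given graph state be found in polynomial time?}\\[0.5em]
It leads to two decision problems.

\problemdef{State Preparation}{A graph $G$ and an integer $k$.}{Is $\cz(G)\le k$?}
\problemdef{Edge Minimization}{A graph $G$ and an integer $k$.}{Is $\mu(G)\le k$?}

\noindent
Our main result also applies to every cost measure that lies between $\cz^*$ and $\cz$.

\begin{theorem}\label{t-main}
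{\sc State Preparation} is \NP-complete, even for connected bipartite graphs, and it remains so if $\cz$ is replaced by $\cz^*$. Moreover, there is a constant $\varepsilon>0$ such that it is \NP-hard to distinguish $\cz(G)\le k$ from $\cz^*(G)\ge(1+\varepsilon)k$.
\end{theorem}

Our second result answers the question left open in~\cite{SGBRH26}.

\begin{theorem}\label{t-edges}
{\sc Edge Minimization} is \NP-complete, even for bipartite graphs. Moreover, for every constant $c>1$ it is \NP-hard to distinguish $\mu(G)\le k$ from $\mu(G)\ge ck$.
\end{theorem}

Both proofs follow the plan of~\cite{DDJKKOP23}. The input is a fundamental graph, and a short circuit of the matroid gives a small star of edges or of gates. However, there are now many more unintended solutions to exclude, since local complementations and Clifford gates need not respect the matroid. In Section~\ref{s-edges} we exclude them for $\mu$ by a dimension count, which proves Theorem~\ref{t-edges}.

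For gates we need an exact lower bound. For a binary matroid $M$, let $w(M)$ be the least integer $w\ge3$ such that the circuits with at most $w$ elements span the cycle space of~$M$. In Section~\ref{s-lower} we prove the following theorem.

\begin{theorem}\label{t-lower}
If $G$ is a fundamental graph of a simple binary matroid $M$ of rank $r$ with $n$ elements, then $\cz^*(G)\ge 2(n-r)+w(M)-3$.
\end{theorem}

In Section~\ref{s-exact} we give a family of matroids for which equality holds, and we deduce Theorem~\ref{t-main}. We end with some open problems in Section~\ref{s-con}.

\section{Preliminaries}\label{s-prelim}

Graphs are finite and simple. Vectors and matrices are over $\F_2$, except for quantum states and gates. We write $e_i$ for the $i$-th unit vector and $|z|$ for the \emph{weight} of $z$, that is, its number of non-zero entries. A \emph{code} is a subspace $R$ of $\F_2^V$, and its elements are \emph{words}. We say that $R$ is \emph{simple} if it has no word of weight $1$ or $2$. We let $w(R)$ be the least integer $w\ge3$ such that $R$ is spanned by words of weight at most $w$. In particular, $w(\{0\})=3$.

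A \emph{binary matroid} $M$ of rank $r$ on a set $V$ is given by vectors $(a_v)_{v\in V}$ that span $\F_2^r$. Its \emph{cycle space} is the code
$$R(M)=\Big\{z\in\F_2^V \;\Big|\; \sum_{v\in V}z_va_v=0\Big\},$$
which has dimension $|V|-r$. We identify each word with its support. Every word is a disjoint union of circuits, so $w(M)=w(R(M))$. The matroid $M$ is \emph{simple} if $R(M)$ is simple, that is, if the vectors $a_v$ are distinct and non-zero.

Let $B\subseteq V$ index a basis of $\F_2^r$. The \emph{fundamental graph} of $M$ with respect to $B$ is the bipartite graph on $V$ in which each $v\notin B$ is adjacent to the elements of $B$ whose vectors sum to $a_v$. The words $\{v\}\cup N(v)$ with $v\notin B$ form a basis of $R(M)$. Any two fundamental graphs of $M$ are related by edge pivots~\cite[Corollary~3.6]{Ou05}. An edge pivot consists of three local complementations, so they are locally equivalent.

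We use the following standard facts on stabilizer states; see, for example,~\cite{AG04}. Up to a phase, a Pauli operator on a set $Q$ of qubits is $X^xZ^z$ for a pair $(x,z)\in\F_2^Q\times\F_2^Q$. For a stabilizer state $\psi$, let $L(\psi)$ be the space of pairs whose operators fix $\psi$ up to a phase. Operations change this space as follows.
\begin{itemize}
\item The Hadamard gate $H$ on qubit $i$ swaps $x_i$ and $z_i$. The phase gate $S$ adds $x_i$ to $z_i$. These two gates generate the single-qubit Clifford gates.
\item A CZ gate on qubits $i$ and $j$ adds $x_j$ to $z_i$ and $x_i$ to $z_j$.
\item After a Pauli operator $P$ is measured, with either outcome, the new space is spanned by $P$ and the elements of $L(\psi)$ that commute with $P$.
\end{itemize}
Up to single-qubit Clifford gates before and after it, every two-qubit Clifford gate is the identity, CZ, SWAP, or CZ followed by SWAP (see~\cite{Co13}). We also set
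$$R(\psi)=\{z\mid (0,z)\in L(\psi)\}.$$

We link matroids to states in the first of two lemmas. Let $\ket{M}$ be the uniform superposition of the computational basis states $\ket{(a_v\cdot x)_{v\in V}}$ over all $x\in\F_2^r$.

\begin{lemma}\label{l-css}
Let $G$ be the fundamental graph of a binary matroid $M$ with respect to $B$. Applying $H$ to every qubit outside $B$ turns $\ket{G}$ into $\ket{M}$. Moreover, $R(\ket{M})=R(M)$.
\end{lemma}
\begin{proof}
Let $C$ be the $(V\setminus B)\times B$ submatrix of the adjacency matrix of $G$. Up to normalization, $\ket{G}=\sum_{x,u}(-1)^{u\cdot Cx}\ket{x,u}$, and the Hadamard gates turn this into $\sum_x\ket{x,Cx}=\ket{M}$. The operator $Z^z$ multiplies the term of $\ket{M}$ indexed by $x$ by $(-1)^{(\sum_v z_va_v)\cdot x}$. This sign is independent of $x$ if and only if $z\in R(M)$.
\end{proof}

\begin{lemma}\label{l-span}
Let $G'$ be locally equivalent to a fundamental graph $G$ of a binary matroid $M$ on $V$. Then $R(M)$ is spanned by words $(c_v)_{v\in V}$ with $|c_v|\le\deg_{G'}(v)+1$ for each $v$.
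\end{lemma}
\begin{proof}
For a graph $F$ on $V$ with adjacency matrix $A_F$, let $L_F=\{(x,A_Fx)\mid x\in\F_2^V\}$. The \emph{support} of a pair $(x,z)$ is the set of vertices $v$ with $(x_v,z_v)\ne(0,0)$. Suppose that $F'$ arises from $F$ by a local complementation at $v$. Then adding $z_v$ to $x_v$, and $x_u$ to $z_u$ for each neighbour $u$ of~$v$, is a linear bijection from $L_F$ to $L_{F'}$ that preserves supports. Now $L_{G'}$ has the basis $(e_v,A_{G'}e_v)_{v\in V}$. Hence $L_G$ has a basis $(g_v)_{v\in V}$ in which the support of $g_v$ has size $\deg_{G'}(v)+1$.

Let $G$ be the fundamental graph with respect to $B$. For $(x,z)\in L_G$, let $\pi(x,z)$ be the vector that agrees with $z$ on $B$ and with $x$ outside $B$. It is the sum of the words $\{v\}\cup N_G(v)$ over all $v\notin B$ with $x_v=1$. So $\pi$ is a linear map from $L_G$ onto $R(M)$, and it does not enlarge supports. We take $c_v=\pi(g_v)$.
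\end{proof}

\section{When Edges Are Counted}\label{s-edges}

In this section we prove Theorem~\ref{t-edges}. We use the hardness of the nearest codeword problem, stated here for the columns of a parity-check matrix.

\begin{lemma}[\cite{ABSS97}]\label{l-ncp}
For every integer $\gamma\ge2$, the following is \NP-hard. Given vectors $b_1,\ldots,b_m,t\in\F_2^d$ and an integer $\ell\ge 1$, distinguish the case where $t$ is a sum of at most $\ell$ of the vectors $b_i$ from the case where $t$ is not a sum of fewer than $\gamma\ell$ of them.
\end{lemma}

By Lemma~\ref{l-span}, one long circuit that cannot be avoided forces one vertex of large degree. To make such vertices account for most of the edges, we let many copies of $t$ share a smaller number of copies of $b_1,\ldots,b_m$. We arrange the sharing by the polynomial designs of Nisan and Wigderson~\cite{NW94}.

\begin{proof}[Proof of Theorem~\ref{t-edges}]
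The problem is in \NP, as local equivalence can be tested in polynomial time~\cite{Bo91}. Fix an integer $\gamma\ge12c$ and take an instance as in Lemma~\ref{l-ncp}. We may assume that $\ell\le m$ and that the vectors $b_i$ span $\F_2^d$, so $d\le m$. Let $q$ be the least prime with $q\ge\max\{m^2,4\gamma\}$. Let $\mathcal P$ be the set of the $q^3$ polynomials of degree at most $2$ over $\F_q$. For $f\in\mathcal P$, let
$$I_f=\{(\alpha,f(\alpha))\mid\alpha\in\F_q\}\subseteq\F_q^2.$$
Each set $I_f$ has $q$ points, and any two of these sets share at most two points.

We define a binary matroid $M$. Its vectors have a block of $d$ coordinates for each $p\in\F_q^2$, and one further coordinate for each pair $(f,j)$ with $f\in\mathcal P$ and $1\le j\le q\ell$. For $b\in\F_2^d$, let $b^p$ be the vector that equals $b$ on block $p$ and is zero elsewhere. The elements of $M$ are
\begin{itemize}
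\item the vectors $b_i^p$, for all $i$ and $p$;
\item the unit vectors $e_{f,j}$, for all $f$ and $j$; and
\item the vectors $t_f=\sum_{p\in I_f}t^p+\sum_{j=1}^{q\ell}e_{f,j}$, for all $f\in\mathcal P$.
\end{itemize}
Let $B_0$ be a basis of $\F_2^d$ chosen among the vectors $b_i$. The copies of $B_0$ in all blocks, together with the vectors $e_{f,j}$, form a basis of $M$. Let $G$ be the corresponding fundamental graph, and let $k=3q^4\ell$. We can construct $G$ in polynomial time.

First suppose that $t$ is a sum of at most $\ell$ of the vectors $b_i$. A smallest such set is linearly independent, so it extends to a basis $B_0'$ chosen among the $b_i$. Consider the fundamental graph obtained from $B_0'$ instead of $B_0$. It is locally equivalent to $G$. Each $b_i^p$ outside the basis has degree at most $d$ in it, and each $t_f$ has degree at most $2q\ell$. Hence
$$\mu(G)\le q^2md+2q^4\ell\le k.$$

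Now suppose that $t$ is not a sum of fewer than $\gamma\ell$ of the vectors $b_i$. We claim that
\begin{itemize}
\item[$(\ast)$] every word $z\in R(M)$ that contains some $t_f$ has weight at least $1+\gamma q\ell/2$.
\end{itemize}
Let $J=\{f\in\mathcal P\mid t_f\in z\}$. The coordinate $(f,j)$ is non-zero only in $t_f$ and $e_{f,j}$. So $z$ contains $e_{f,j}$ for all $f\in J$ and all $j$, which proves $(\ast)$ if $|J|\ge\gamma$. If $|J|<\gamma$, then we fix $f\in J$. At least $q-2\gamma\ge q/2$ points $p\in I_f$ lie in no set $I_g$ with $g\in J\setminus\{f\}$. For each such $p$, the elements of $z$ of the form $b_i^p$ sum to $t^p$, so there are at least $\gamma\ell$ of them. Counting also $t_f$, we obtain~$(\ast)$.

The elements $t_f$ lie outside a basis of $M$. So the projection of $R(M)$ to these $q^3$ elements is surjective, and every spanning set of $R(M)$ has at least $q^3$ words that contain some $t_f$. By $(\ast)$ and Lemma~\ref{l-span}, every graph locally equivalent to $G$ has at least $q^3$ vertices of degree at least $\gamma q\ell/2$. Therefore $\mu(G)\ge\gamma q^4\ell/4=\gamma k/12\ge ck$.
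\end{proof}

\section{When Gates Are Counted: A Lower Bound}\label{s-lower}

In this section we prove Theorem~\ref{t-lower}. We first replace a run by a sparse symmetric system of linear equations. We then remove the variables of this system one at a time. The systems are a linear-algebraic form of the graph-like diagrams of the ZX-calculus~\cite{DKPW20}, but we need no results on that calculus.

A \emph{diagram} $\D=(\Gamma,A,y)$ consists of
\begin{itemize}
\item a graph $\Gamma$;
\item a symmetric matrix $A$ that agrees with the adjacency matrix of $\Gamma$ off the diagonal and is arbitrary on the diagonal; and
\item a \emph{label} $y_u\in\F_2^V$ for each vertex $u$ of $\Gamma$, where $V$ is a fixed set.
\end{itemize}
For $\xi\in\F_2^{V(\Gamma)}$ we write $y(\xi)=\sum_u\xi_uy_u$. The \emph{code} of $\D$ is
$$R(\D)=\{y(\xi)\mid A\xi=0\}.$$
The \emph{value} of a connected subgraph $K$ of $\Gamma$ is
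$$\val(K)=|E(K)|-|V(K)|+\sum_{u\in V(K)}|y_u|.$$
So $\val(K)\ge-1$, with equality if and only if $K$ is a tree whose labels are all zero. We call such a tree \emph{bare}. The \emph{size} $s(\D)$ is the sum of $\max\{0,\val(K)\}$ over all connected components $K$ of~$\Gamma$. We let $\D-u$ be the diagram obtained by deleting the vertex $u$, together with its label and its row and column of $A$.

We begin with four lemmas.

\begin{lemma}\label{l-mono}
The size of a diagram does not increase if we decrease the weight of a label or delete a vertex.
\end{lemma}
\begin{proof}
The first statement is immediate. Let $u$ be a vertex of a component $K$, and let $K_1,\ldots,K_j$ be the components of $K-u$. Then $j\le\deg(u)$ and
\begin{equation}\label{e-val}
\val(K)=\sum_{i=1}^j\val(K_i)+\deg(u)+|y_u|-1.
\end{equation}
If all the $K_i$ are bare trees, then they contribute nothing to $s(\D-u)$. Otherwise at most $j-1$ of them are bare trees, and they contribute at most $\sum_i\val(K_i)+j-1\le\val(K)$.
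\end{proof}

\begin{lemma}\label{l-run}
If a run of cost $k$ prepares a state $\psi$, then there is a diagram $\D$ with $R(\D)=R(\psi)$ and $s(\D)\le k$.
\end{lemma}
\begin{proof}
Let $Q$ be the set of qubits of the run, and let $V\subseteq Q$ be the qubits of $\psi$. We append an $H$ gate on each qubit of $V$. Since single-qubit gates are free, we may assume that all qubits start in the state $\ket{+}$. We may also assume that each operation is $H$, $S$, SWAP, CZ, a measurement of some $X_i$, or a measurement of some $Z_iZ_j$, and that there are at most $k$ CZ gates and measurements of the last kind in total.

We follow the run and maintain a diagram with labels in $\F_2^Q$. Each qubit $i$ has its own \emph{terminal} vertex $u_i$, with label $e_i$. All other vertices are \emph{inner} and have label zero. We keep the following invariant.
\begin{itemize}
\item[$(\ast)$] The space $L$ of the current state consists of the pairs $(x,z)$ with $x_i=\xi_{u_i}$ and $z_i=(A\xi)_{u_i}$, where $\xi$ ranges over all vectors such that $(A\xi)_u=0$ for every inner vertex $u$.
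\end{itemize}
At the start we take $|Q|$ isolated terminals and $A=0$. This diagram satisfies $(\ast)$ and has size~$0$. Below, every new vertex gets diagonal entry $0$.
\begin{itemize}
\item For $S$ on qubit $i$, we switch the diagonal entry of $u_i$. This adds $x_i$ to $z_i$. For SWAP, we exchange the roles of two terminals. Neither step changes the size.
\item For $H$ on qubit $i$, we add a new terminal $u_i'$ adjacent only to $u_i$, and we make $u_i$ inner. The equation at $u_i$ says that $\xi_{u_i'}$ is the old $z_i$, while $(A\xi)_{u_i'}=\xi_{u_i}$ is the old $x_i$. The size does not change.
\item For a measurement of $X_i$, we make $u_i$ inner and add an isolated terminal for $i$. This keeps the pairs with $z_i=0$ and makes $x_i$ arbitrary. By Lemma~\ref{l-mono}, the size does not increase.
\item For CZ on qubits $i$ and $j$, we switch the adjacency of $u_i$ and $u_j$. This adds $x_j$ to $z_i$ and $x_i$ to $z_j$.
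\item For a measurement of $Z_iZ_j$, we add an inner vertex $u$ adjacent to $u_i$ and $u_j$. This keeps the pairs with $x_i=x_j$ and adds the free variable $\xi_u$ to both $z_i$ and $z_j$.
\end{itemize}
So $(\ast)$ is preserved. In the last two steps, each affected component contains a terminal, both before and after the step, and thus has non-negative value. The sum of the values grows by at most $1$, and hence so does the size. Therefore the final diagram has size at most $k$.

Finally, we replace the labels of the terminals of $Q\setminus V$ by zero, and we call the result $\D$. Then $s(\D)\le k$. By $(\ast)$, the code $R(\D)$ consists of the restrictions to $V$ of the vectors $x$ with $(x,0)\in L$. The final state is a tensor product of $H^{\otimes V}\psi$ with a state of $Q\setminus V$, so $L$ is the direct sum of the two corresponding spaces. It follows that $R(\D)=R(\psi)$.
\end{proof}

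The next lemma is where the symmetry of $A$ matters. It shows that deleting a vertex creates no new solutions, provided that the vertex is used by some solution.

\begin{lemma}\label{l-delete}
If some $\zeta\in\ker A$ has $\zeta_u=1$, then $R(\D-u)=\{y(\xi)\mid A\xi=0,\ \xi_u=0\}$.
\end{lemma}
\begin{proof}
Let $\xi$ be a vector with $\xi_u=0$. Its restriction lies in the kernel of the matrix of $\D-u$ if and only if $A\xi=\lambda e_u$ for some $\lambda\in\F_2$. In that case $\lambda=\zeta^{\sf T}A\xi=(A\zeta)^{\sf T}\xi=0$.
\end{proof}

\begin{lemma}\label{l-leaf}
If $\D$ has a vertex $u$ of degree $1$ with $|y_u|\le1$, then there is a diagram $\D'$ with fewer vertices such that $R(\D')=R(\D)$ and $s(\D')\le s(\D)$.
\end{lemma}
\begin{proof}
Let $v$ be the neighbour of $u$, and let $K$ be the component that contains them.

First assume that $A_{uu}=1$. The equation at $u$ is $\xi_u=\xi_v$. We obtain $\D'$ by deleting $u$, switching $A_{vv}$ and adding $y_u$ to $y_v$. This preserves the code. The graph $K-u$ is connected, and its new value is at most $\val(K)$.

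Now assume that $A_{uu}=0$. The equation at $u$ is $\xi_v=0$. Given this, the equation at $v$ is $\xi_u=\sum_{x\in N(v)\setminus\{u\}}\xi_x$, and no other equation involves $\xi_u$. We obtain $\D'$ by deleting $u$ and $v$ and adding $y_u$ to $y_x$ for each $x\in N(v)\setminus\{u\}$. Again the code is preserved. If $y_u=0$, then $s(\D')\le s(\D)$ by Lemma~\ref{l-mono}. So let $|y_u|=1$. Let $K_1,\ldots,K_j$ be the components of $K-\{u,v\}$, and let $\delta_i\ge1$ be the number of neighbours of $v$ in $K_i$. The value of $K_i$ in $\D'$ is at most $\val(K_i)+\delta_i$, and this bound is non-negative. So the components $K_i$ contribute at most
$$\sum_{i=1}^j(\val(K_i)+\delta_i)=\val(K)-|y_v|\le\val(K)$$
to $s(\D')$.
\end{proof}

We can now bound the size of a diagram in terms of its code.

\begin{proposition}\label{p-diagram}
If $R=R(\D)$ is simple, then $s(\D)\ge2\dim R+w(R)-3$.
\end{proposition}
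\begin{proof}
Suppose not. Choose a counterexample $\D$ with the fewest vertices and, subject to this, with $\sum_u|y_u|$ as small as possible. Let $w=w(R)$. As $s(\D)\ge0$, we have $R\ne\{0\}$. So there is a vertex $u$ with $y_u\ne0$.

Some $\zeta\in\ker A$ has $\zeta_u=1$, since otherwise we could replace $y_u$ by zero without changing the code. By Lemma~\ref{l-leaf}, no vertex of degree $1$ has a label of weight at most $1$. No isolated vertex has label zero either, since it could be deleted. Hence every vertex with label zero has degree at least $2$. We claim that
\begin{itemize}
\item[$(\ast)$] $s(\D-u)\le s(\D)-2$.
\end{itemize}
Let $K$ be the component that contains $u$. As $y_u\ne0$, we have $\val(K)\ge0$. Let $\beta$ be the number of components of $K-u$ that are bare trees, and let $\delta$ be the number of neighbours of $u$ in the other components of $K-u$. Each vertex of a bare tree has degree at least $2$ in $\Gamma$. So each of the $\beta$ bare trees has at least two vertices, and all its leaves are adjacent to $u$. Thus $\deg(u)\ge2\beta+\delta$, and \eqref{e-val} gives
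$$s(\D)-s(\D-u)=\deg(u)+|y_u|-1-\beta\ge|y_u|+\beta+\delta-1.$$
Suppose that $|y_u|+\beta+\delta\le2$. If $\delta\ge1$, then $|y_u|=\delta=1$ and $\beta=0$. So $u$ has degree $1$ and a label of weight $1$, which we have excluded. If $\delta=0$, then $u$ is the only vertex of $K$ with a non-zero label. The vector that agrees with $\zeta$ on $K$ and is zero elsewhere lies in $\ker A$, so $y_u\in R$. As $y_u$ has weight $1$ or $2$, this contradicts the simplicity of $R$. This proves $(\ast)$.

Let $R'=R(\D-u)$. By Lemma~\ref{l-delete}, $R'$ is a subcode of $R$, and
\begin{equation}\label{e-coset}
R=R'+\langle y(\xi)\rangle\quad\text{for every $\xi\in\ker A$ with $\xi_u=1$.}
\end{equation}
In particular, $R'$ is simple and $\dim R'\ge\dim R-1$. We consider two cases.

\medskip\noindent
\textbf{(Case 1. $w(R')\ge w$.)}

By $(\ast)$ and the choice of $\D$,
$$s(\D)\ge s(\D-u)+2\ge2\dim R'+w(R')-1\ge2\dim R+w-3,$$
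a contradiction.

\medskip\noindent
\textbf{(Case 2. $w(R')<w$.)}

Here $w\ge4$. The code $R'$ is spanned by words of weight less than $w$, but $R$ is not. So by~\eqref{e-coset}, we have $|y(\xi)|\ge w$ for every $\xi\in\ker A$ with $\xi_u=1$.

Let $i$ be a coordinate in which $y_u$ is non-zero. Let $\D''$ arise from $\D$ by replacing $y_u$ with $y_u+e_i$, and let $R''=R(\D'')$. Then $R''$ is the union of $R'$ and its coset
$$\{y(\xi)+e_i\mid A\xi=0,\ \xi_u=1\}.$$
Every word of this coset has weight at least $w-1\ge3$. Hence $R''$ is simple, and the coset is different from $R'$. It follows that $\dim R''=\dim R'+1\ge\dim R$. Every spanning set of $R''$ meets the coset, so $w(R'')\ge w-1$. By $(\ast)$ we have $\val(K)\ge2$, and so $s(\D'')=s(\D)-1$. By the choice of $\D$,
$$s(\D)=s(\D'')+1\ge2\dim R''+w(R'')-2\ge2\dim R+w-3,$$
which is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-lower}]
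By Lemma~\ref{l-css}, some run of cost $\cz^*(G)$ prepares $\ket{M}$, and $R(\ket{M})=R(M)$. By Lemma~\ref{l-run}, there is a diagram with code $R(M)$ and size at most $\cz^*(G)$. This code is simple and has dimension $n-r$, so the theorem follows from Proposition~\ref{p-diagram}.
\end{proof}

\section{When Gates Are Counted: Exact Values and Hardness}\label{s-exact}

A set $P$ of non-zero vectors in $\F_2^r$ is \emph{constructible} if it contains all unit vectors and each of its other members is the sum of two members of smaller weight. For a set $P$ that contains all unit vectors, let $M_P$ be the matroid given by $P$. Let $G_P$ be its fundamental graph with respect to the unit vectors.

In a constructible set, all intermediate results of a computation are listed among its outputs. Ilango, Loff and Oliveira~\cite{ILO20} used this device to prove the hardness of minimizing multi-output Boolean circuits. Theorem~\ref{t-lower} makes it available for state preparation.

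\begin{proposition}\label{p-exact}
Let $P\subseteq\F_2^r$ be constructible. Then the following statements hold.
\begin{enumerate}[label=\rm(\roman*)]
\item $\cz^*(G_P)=\cz(G_P)=2(|P|-r)$.
\item Let $t\notin P$ be a non-zero vector, and let $\tau$ be the least number of members of $P$ that sum to~$t$. Then $\cz^*(G_{P\cup\{t\}})=\cz(G_{P\cup\{t\}})=2(|P|-r)+\tau$.
\end{enumerate}
\end{proposition}
\begin{proof}
We first prove the upper bounds. By Lemma~\ref{l-css}, it suffices to prepare $\ket{M_P}$ and $\ket{M_{P\cup\{t\}}}$. We may use CNOT gates, since a CNOT gate is a CZ gate conjugated by $H$ on its target. Put the qubits of the unit vectors in the state $\ket{+}$. Treat the other members $a$ of $P$ in order of increasing weight. If $a=a'+a''$, where $a',a''\in P$ have smaller weight, then apply CNOT gates from the qubits of $a'$ and $a''$ to the qubit of $a$. This prepares $\ket{M_P}$ with $2(|P|-r)$ gates. For (ii), take $\tau$ members of $P$ that sum to $t$, and apply a CNOT gate from each of their qubits to the qubit of $t$.

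Both matroids are simple, so the lower bound in (i) follows at once from Theorem~\ref{t-lower}. For (ii), every spanning set of the cycle space has a word that contains $t$, and such a word has weight at least $\tau+1$. Hence $w(M_{P\cup\{t\}})\ge\tau+1$, and Theorem~\ref{t-lower} gives
$$\cz^*(G_{P\cup\{t\}})\ge2(|P|+1-r)+(\tau+1)-3=2(|P|-r)+\tau.\qedhere$$
\end{proof}

The set of all $n=2^r-1$ non-zero vectors of $\F_2^r$ is constructible. By~(i), its graph state needs exactly $2n-2\log_2(n+1)$ two-qubit operations.

For the reduction we use the {\sc Exact Cover by $3$-Sets} problem. An instance consists of a set $U$ of $3h$ elements and a family $\mathcal S$ of $3$-element subsets of $U$. The question is whether $\mathcal S$ has $h$ pairwise disjoint members. This problem is \NP-complete~\cite{GJ79}. We also use the following gap version, which holds already for $3$-dimensional matching.

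\begin{lemma}[\cite{Pe94}]\label{l-gap}
There are constants $\eta>0$ and $\Delta$ such that the following is \NP-hard. Given an instance $(U,\mathcal S)$ with $|U|=3h$ in which each element lies in at most $\Delta$ members of~$\mathcal S$, distinguish the case where $\mathcal S$ has $h$ pairwise disjoint members from the case where it has at most $(1-\eta)h$ pairwise disjoint members.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t-main}]
We first show that both versions of the problem are in \NP. We may assume that $k<|E(G)|$. In a run of cost at most $k$, we may drop every ancilla that takes part in no two-qubit operation. Consecutive single-qubit operations on one qubit can be replaced by one Clifford gate, or by one measurement between two Clifford gates. So we have a certificate of polynomial size, and we can check it in polynomial time~\cite{AG04}.

Let $(U,\mathcal S)$ be an instance of {\sc Exact Cover by $3$-Sets} with $|U|=3h$ and $h\ge2$. We identify subsets of $U$ with vectors in $\F_2^U$. Let $P$ consist of all singletons, all members of $\mathcal S$, and one $2$-element subset of each member of $\mathcal S$. Then $P$ is constructible. Let $t$ be the all-ones vector, and note that $t\notin P$. We set
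$$G=G_{P\cup\{t\}}\qquad\text{and}\qquad k=2(|P|-3h)+h.$$
The graph $G$ is bipartite. It is also connected, because $t$ is adjacent to all singletons. By Proposition~\ref{p-exact},
\begin{equation}\label{e-cost}
\cz^*(G)=\cz(G)=k+(\tau-h),
\end{equation}
where $\tau$ is the least number of members of $P$ that sum to $t$.

Every member of $P$ has weight at most $3$, so $\tau\ge h$. If $\mathcal S$ has $h$ pairwise disjoint members, then $\tau=h$. Conversely, we claim that
\begin{itemize}
\item[$(\ast)$] if $\tau=h+j$, then $\mathcal S$ has at least $h-2j$ pairwise disjoint members.
\end{itemize}
Let $T\subseteq P$ be a set of $h+j$ vectors that sum to $t$. For $u\in U$, let $m_u\ge1$ be the number of members of $T$ that contain $u$. Then
$$\sum_{a\in T}(3-|a|)+\sum_{u\in U}(m_u-1)=3(h+j)-3h=3j.$$
Discard the members of $T$ of weight less than $3$. Then, for each $u\in U$ in turn, discard all but at most one of the remaining members that contain $u$. We have discarded at most $3j$ members. The others are pairwise disjoint and belong to $\mathcal S$, which proves $(\ast)$.

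By \eqref{e-cost} and $(\ast)$, the family $\mathcal S$ has $h$ pairwise disjoint members if and only if $\cz(G)\le k$, and also if and only if $\cz^*(G)\le k$. This proves \NP-completeness.

Finally, let $(U,\mathcal S)$ be as in Lemma~\ref{l-gap}. Then $|\mathcal S|\le\Delta h$, so $k\le4|\mathcal S|+h\le(4\Delta+1)h$. If $\mathcal S$ has at most $(1-\eta)h$ pairwise disjoint members, then $\tau-h\ge\eta h/2$ by~$(\ast)$. In that case \eqref{e-cost} gives $\cz^*(G)\ge(1+\varepsilon)k$ with $\varepsilon=\eta/(8\Delta+2)$.
\end{proof}

The optimal circuits in Proposition~\ref{p-exact} apply only CNOT gates to qubits in the states $\ket{0}$ and $\ket{+}$. Hence the same reduction shows that it is \NP-hard to minimize the number of CNOT gates needed to prepare a given CSS state $\ket{M}$.

\section{Discussion}\label{s-con}

We proved that $\mu$, $\cz$ and $\cz^*$ are all \NP-hard to compute. For $\mu$ we also ruled out every constant approximation ratio, unless ${\sf P}=\NP$. We do not know if this holds for $\cz$. The bound of Theorem~\ref{t-lower} is always below $2n$, whereas every connected $n$-vertex graph $G$ has $\cz^*(G)\ge n-1$. So a large gap would require a new lower bound.

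Our reductions produce graphs with vertices of large degree. It would be interesting to know the complexity of both problems for planar graphs and for graphs of bounded degree.

Finally, our lower bound is for Clifford operations only. The proof of Lemma~\ref{l-run} relies on the linear description of stabilizer states, and it does not apply if arbitrary single-qubit gates are free. We leave open whether Theorem~\ref{t-lower} remains true in that model. If it does, then Proposition~\ref{p-exact} and the hardness statements of Theorem~\ref{t-main} carry over with the same proofs.

\end{document}
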